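\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\textbf{A short proof of the bounds for packings of triples}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D(n,k,3)$ be the largest number of $k$-subsets of an $n$-set no two of which share three points. Javadi, Poorhadi and Fallah estimated this number for fixed $k$ and all large $n$. We give a short proof of their theorem, with smaller error terms in two cases. We also correct its first part: for certain residue classes of $n$, the packing number is one less than the stated value.

\medskip
{\footnotesize\noindent\textbf{Key words:} Triple packing, Johnson bound, Leave, Latin square, Triple system.

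\noindent\textbf{Subject classification:} 05B40, 05C70.}
\end{abstract}

\section{Introduction}

A \emph{$t$-$(n,k,1)$ packing} is a family of $k$-subsets of an $n$-set, called \emph{blocks}, such that no $t$ points lie together in two blocks. The largest possible number of blocks is the \emph{packing number} $D(n,k,t)$. The standard upper bound is due to Johnson \cite{johnson}. For $t=3$ it reads
\[
D(n,k,3)\le J:=\left\lfloor\frac nk\left\lfloor\frac{n-1}{k-1}\left\lfloor\frac{n-2}{k-2}\right\rfloor\right\rfloor\right\rfloor .
\]
R\"odl \cite{rodl}, answering a question of Erd\H{o}s and Hanani \cite{eh}, showed that Johnson's bound is asymptotically correct for fixed $k$ and $t$. Keevash \cite{keevash} showed that it is attained for large $n$ whenever the divisibility conditions for a design hold. Exact values are also known for $t=2$ and large $n$ (Caro and Yuster \cite{caro}), and for $(k,t)=(4,3)$ (completed by Bao and Ji \cite{bao}). Javadi, Poorhadi and Fallah \cite{jpf} treated $t=3$ for every $k$ and large $n$, and their theorem is the subject of this paper.

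The cases of the theorem depend on the three remainders discarded in the definition of $J$. Throughout, $k\ge4$, $\lambda=k-2$, and
\begin{equation}\label{eq:rem}
n-2=a\lambda+r,\qquad a(n-1)=b(k-1)+p,\qquad nb=Jk+q,
\end{equation}
where $0\le r<\lambda$, $0\le p<k-1$ and $0\le q<k$. When $r=0$, we put
\[
J':=\left\lfloor\frac{n(b-1)}k\right\rfloor
=\left\lfloor\frac nk\left(\left\lfloor\frac{(n-1)(n-2)}{(k-1)(k-2)}\right\rfloor-1\right)\right\rfloor .
\]
Call $(k,p)$ \emph{exceptional} if it is congruent to $(4,4)$ or $(0,2)$ modulo $6$.

\begin{thm}\label{thm:main}
For every $k\ge4$ there is $n_0(k)$ such that the following hold for $n\ge n_0(k)$, with absolute implied constants.
\begin{itemize}
\item[\rm(i)] If $r>0$, then $D(n,k,3)=J$, unless $(p,q)=(0,1)$, in which case $D(n,k,3)=J-1$.
\item[\rm(ii)] If $r=p=0$ and $q>0$, then
\begin{equation}\label{eq:b1}
J-6k\le D(n,k,3)\le J-3 .
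\end{equation}
\item[\rm(iii)] Let $r=0$ and $p>0$. If $(k,p)$ is not exceptional, then
\begin{equation}\label{eq:b2}
J'-O(k^3)\le D(n,k,3)\le J',
\end{equation}
and if it is exceptional, then
\begin{equation}\label{eq:b3}
J'-n/k-O(k^3)\le D(n,k,3)\le J'.
\end{equation}
\end{itemize}
For each of \eqref{eq:b1}, \eqref{eq:b2} and \eqref{eq:b3}, there are infinitely many $k$ for which the upper bound is attained by infinitely many $n$ {\rm(}Remarks~\ref{rem:eq1} and~\ref{rem:eq2}{\rm)}. When $p=2$, a term linear in $n$ is unavoidable in \eqref{eq:b3} {\rm(}Theorem~\ref{thm:p2}{\rm)}.
\end{thm}

This differs from \cite[Theorem~1]{jpf} in two ways. First, the error terms given there for \eqref{eq:b2} and \eqref{eq:b3} are the larger quantities $O(k^{3+o(1)})$ and $O(k^{o(1)})n$. Second, part (i) is stated there without the exception, and \emph{in that form it is false}, for instance when $k=5$ and $n\equiv9\pmod{60}$ (Remark~\ref{rem:false}). All our references to \cite{jpf} are to the arXiv version of May 2019.

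As in \cite{jpf}, we construct the set of uncovered triples and let Keevash's theorem supply the blocks. The three longest arguments of that paper are replaced as follows.
\begin{itemize}
\item In (i), \cite{jpf} quotes a second decomposition theorem, for multigraphs, and extends it by a delicate greedy procedure. We need only simple graphs, because Latin squares of order $4$ can be exchanged afterwards to remove repeated triangles (Lemma~\ref{lem:distinct}).
\item In (ii), the structural case analysis behind the bound $J-3$ is replaced by summing one inequality over the vertices (Theorem~\ref{thm:upper2}).
\item In (iii), \cite{jpf} combines three families of designs, whose parameters are found by a sieve lemma and a case analysis. We use one family, and put all remaining points in a single triple system whose order and index imitate $n$ and $n-2$. The required congruences are then inherited from the complete hypergraph (Lemma~\ref{lem:tiling}).
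\end{itemize}
Only Theorems~\ref{thm:keevash} and~\ref{thm:designs} are used without proof. Both are also quoted as tools in \cite{jpf}.

Section~\ref{sec:tools} contains the tools. Parts (i), (ii) and (iii) are proved in Sections~\ref{sec:1}, \ref{sec:2} and~\ref{sec:3}, and Section~\ref{sec:conc} records what remains open.

\section{Preliminaries}\label{sec:tools}

A \emph{$t$-graph} $H$ is a set of $t$-subsets of a vertex set, and $d_H(S)$ is the number of its members containing $S$. When $t=3$, we call $d_H(xy)$ the \emph{codegree} of the pair $xy$. Multigraphs have no loops.

\subsection{Decompositions into Distinct Triangles}

A $t$-graph $H$ is \emph{$(\ell,t)$-divisible} if $\binom{\ell-|S|}{t-|S|}$ divides $d_H(S)$ whenever $|S|<t$. We use the following theorem for $(\ell,t)=(3,2)$ and $(k,3)$.

\begin{thm}[Keevash \cite{keevash}; see also \cite{gklo}]\label{thm:keevash}
Given $\ell>t\ge2$, there is $c>0$ with the following property for all large $n$. If $H$ is an $(\ell,t)$-divisible $t$-graph on $n$ vertices and $d_H(S)\ge(1-c)n$ for all $(t-1)$-sets $S$, then $H$ can be partitioned into complete $t$-graphs on $\ell$ vertices.
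\end{thm}

Given three disjoint sets, a triple is \emph{transversal} if it meets each of them. A \emph{Latin square} on the three sets is a family of transversal triples covering every pair of points from different sets exactly once. The next lemma is due to Chetwynd and Rhodes \cite{cr} (see \cite{ohman} for all orders at least $4$). We include a proof by the familiar device of switching $2\times2$ subsquares.

\begin{lem}\label{lem:latin}
Let $P$ be a family of transversal triples on three disjoint $4$-sets, no two sharing two points. Then some Latin square on these sets is disjoint from $P$.
\end{lem}

\begin{proof}
Let $s=|P|\le16$. The twelve points have average degree $s/4$, so by convexity the number of pairs of disjoint triples in $P$ is at most
\[
\binom s2-12\binom{s/4}2=\frac{s(s+8)}8\le48 .
\]
Label the three sets by independent random bijections with $\Z_2^2$, and write a transversal triple as $(x_i,y_i)_{i=1}^3$. Two given disjoint triples have the same vector $(x_1,x_2,x_3)$, with $x_1+x_2+x_3=0$, with probability $3^{-3}\cdot2^{-1}=1/54$. So we can fix a labelling in which this happens for no disjoint pair in $P$.

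Now any two triples of $P$ with the same zero-sum vector $(x_1,x_2,x_3)$ share exactly one point. They differ in exactly two of the $y_i$, and so have the same value of $y_1+y_2+y_3$. Let $f(x_1,x_2)\in\Z_2$ be a value of this sum taken by no triple of $P$ with that vector. The equations $x_1+x_2+x_3=0$ and $y_1+y_2+y_3=f(x_1,x_2)$ define the required Latin square.
\end{proof}

Let $rK_n+F$ denote the multigraph obtained from $F$ by adding $r$ edges on every pair.

\begin{lem}\label{lem:distinct}
Fix positive integers $r$ and $\Delta$, and let $n$ be large. Let $F$ be a multigraph on $n$ vertices with maximum degree at most $\Delta$. If $G=rK_n+F$ has even degrees and $3$ divides $|E(G)|$, then $G$ decomposes into triangles with distinct vertex sets.
\end{lem}

\begin{proof}
Constants in this proof depend on $r$ and $\Delta$. Let $h=\lceil n/4\rceil$, and split the vertices into classes $V_i$, $i\in\Z_h$, all of size $4$ except that $V_0$ may be smaller. A \emph{box} is a set of three different classes whose indices have sum in $R=\{1,\dots,r-1\}\subseteq\Z_h$. Two classes $V_i,V_j$ are in at most $r-1$ common boxes. They are in exactly $r-1$ unless $2i+j\in R$ or $i+2j\in R$, which for given $i$ happens for $O(1)$ values of $j$.

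\emph{Step 1.} Put a Latin square on every box, padding $V_0$ with dummy points and discarding the triples that contain them. Remove these triangles from $G$. At least one edge remains on every pair. Call a pair \emph{special} if more than one edge remains on it, or if it joins two classes that form a box with $V_0$. Each vertex is in $O(1)$ special pairs. Hence the remaining edges on special pairs form a multigraph $S$ whose degrees are at most some constant integer $C\ge1$.

\emph{Step 2.} For each edge $xy$ of $S$ in turn, remove a triangle $xyz$ such that
\begin{itemize}
\item $xz$ and $yz$ are non-special pairs whose edges are still present,
\item $xyz$ is not a transversal triple of a box, and
\item $z$ has so far been chosen as the third vertex fewer than $C$ times.
\end{itemize}
Every vertex is in at most $2C$ of these triangles, so the first two conditions exclude $O(1)$ choices of $z$. Since $|E(S)|\le Cn/2$, the third excludes at most $n/2$. Thus $z$ always exists.

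\emph{Step 3.} What remains is a $(3,2)$-divisible simple graph of minimum degree $n-O(1)$ containing no special pair. By Theorem~\ref{thm:keevash} it has a triangle decomposition $P$.

The triangles within each step are distinct. Those of Step~2 are not transversal in any box and contain special pairs, so they occur in neither of the other steps. A transversal triple of a box containing $V_0$ also contains a special pair, so it is not in $P$. On every other box, use Lemma~\ref{lem:latin} to replace the Latin square by one disjoint from $P$. The same edges are covered, and now no triangle is repeated.
\end{proof}

\subsection{Packings and Their Leaves}

The \emph{leave} of a packing is the $3$-graph of triples lying in no block. For any $3$-graph $L$, define
\[
m(xy)=\left\lfloor\frac{d_L(xy)}\lambda\right\rfloor,\qquad
w(x)=\sum_{y\ne x}m(xy),\qquad W=\sum_xw(x).
\]
We call $w(x)$ the \emph{weight} of $x$ and $W$ the \emph{total weight} of $L$. The following is the reduction of \cite[Lemma~6]{jpf}, expressed in terms of weights. The two expressions in (L3) are equal by \eqref{eq:rem}.

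\begin{lem}\label{lem:leave}
The leave $L$ of a $3$-$(n,k,1)$ packing with $N$ blocks satisfies
\begin{itemize}
\item[\rm(L1)] $d_L(xy)\equiv r\pmod\lambda$ for every pair $xy$;
\item[\rm(L2)] $w(x)\equiv p\pmod{k-1}$ for every vertex $x$;
\item[\rm(L3)] $W=an(n-1)-k(k-1)N=np+(k-1)\bigl(q+k(J-N)\bigr)$.
\end{itemize}
Conversely, let $n$ be large in terms of $k$. If a $3$-graph $L$ on $n$ vertices has codegrees at most $6k^2$ and satisfies {\rm(L1)--(L3)} for an integer $N$, then $D(n,k,3)\ge N$.
\end{lem}

\begin{proof}
Let $H$ be the complement of $L$. Condition (L1) says that $\lambda$ divides all codegrees of $H$. When it holds,
\[
d_H(xy)=\lambda\bigl(a-m(xy)\bigr),\quad
2d_H(x)=\lambda\bigl(a(n-1)-w(x)\bigr),\quad
6|H|=\lambda\bigl(an(n-1)-W\bigr).
\]
So (L1)--(L3) say exactly that $H$ is $(k,3)$-divisible and has $N\binom k3$ triples. This proves the first statement, and Theorem~\ref{thm:keevash} gives the second.
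\end{proof}

Our upper bounds for $r=0$ all come from one inequality. Suppose that all codegrees of $L$ are multiples of $\lambda$. Call $x$ and $y$ \emph{adjacent} if $m(xy)>0$, and let $[xyz]$ be $1$ if $xyz\in L$ and $0$ otherwise. Then, for distinct $x,y,z$,
\begin{equation}\label{eq:basic}
w(y)\ \ge\ (k-1)\,m(xy)+m(yz)-[xyz]\ \ge\ (k-1)\,m(xy).
\end{equation}
Indeed, $x$ and $z$ contribute $m(xy)+m(yz)$ to $w(y)$, and each of the $\lambda m(xy)-[xyz]$ vertices $u\ne z$ with $xyu\in L$ contributes at least $1$. The second inequality holds because $m(yz)\ge[xyz]$.

\subsection{Simple Designs and Tiles}

We quote the existence of simple triple systems and of simple group divisible designs with groups of size $2$.

\begin{thm}\label{thm:designs}
\leavevmode
\begin{itemize}
\item[\rm(a)] {\rm(Dehon \cite{dehon})} If $1\le\mu\le v-2$, $2\mid\mu(v-1)$ and $3\mid\mu v(v-1)$, then there is a $3$-graph on $v$ vertices with all codegrees equal to $\mu$.
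\item[\rm(b)] {\rm(Lei \cite{lei}; see also \cite{ncj})} If $6\mid v$ and $1\le\mu\le v-4$, then there is a $3$-graph on $v$ vertices in which the pairs of a perfect matching have codegree $0$ and all other pairs have codegree $\mu$.
\end{itemize}
\end{thm}

The $3$-graph in (b) is the union of $\mu$ of the $v-4$ members of a large set of group divisible designs of type $2^{v/2}$.

A \emph{tile of order $v$ and weight $d$} is a $3$-graph on $v$ vertices in which all codegrees are multiples of $\lambda$ and every vertex has weight $d$.

\begin{lem}\label{lem:tiles}
The following tiles exist, with all codegrees in $\{0,\lambda\}$.
\begin{itemize}
\item[\rm(a)] For every $g\ge\lambda$, a tile $T_g$ of order $3g$ and weight $2g$.
\item[\rm(b)] For $d\ge k$ with $\lambda d$ even, a tile of weight $d$ and order $d+1$ if $3\mid\lambda d(d+1)$, and one of weight $d$ and order $d+2$ if $d\equiv4\pmod6$.
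\item[\rm(c)] For even $k$, a tile of order $k+8$ and weight $k+3$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), take the transversal triples on three copies of $\Z_g$ whose sum lies in $\{1,\dots,\lambda\}$. Part (b) is Theorem~\ref{thm:designs} with $\mu=\lambda$.

For (c), use the vertex set $\Z_{(k+8)/2}\times\{0,1\}$. For $x=(i,j)$, let $C(x)=\{i-1,i+1\}\times\{0,1\}$. Take all triples that contain no pair $x,y$ with $y\in C(x)$ and are contained in no set $C(z)$. Consider $y\notin C(x)\cup\{x\}$, and let $c=|C(x)\cap C(y)|$. Thus $c=4$ if the first coordinates of $x$ and $y$ agree, $c=2$ if they differ by $\pm2$, and $c=0$ otherwise. There are $\lambda+c$ vertices outside $\{x,y\}\cup C(x)\cup C(y)$, and in each case exactly $c$ of them lie together with $x$ and $y$ in a set $C(z)$. So $xy$ has codegree $\lambda$, and there are $k+3$ such $y$ for each $x$.
\end{proof}

\section{The case $r>0$}\label{sec:1}

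\begin{thm}\label{thm:case1}
Let $r>0$ and let $n$ be large in terms of $k$. Then $D(n,k,3)=J-1$ if $(p,q)=(0,1)$, and $D(n,k,3)=J$ otherwise.
\end{thm}

\begin{proof}
Suppose that $(p,q)=(0,1)$ and that some packing has $J$ blocks. By Lemma~\ref{lem:leave}, the weights in its leave are multiples of $k-1$ with sum $k-1$. So exactly one vertex has positive weight. This is impossible, since $m(xy)$ contributes to both $w(x)$ and $w(y)$. Together with Johnson's bound, this proves the upper bounds.

For the lower bounds, let $N$ be the claimed value, $q'=q+k(J-N)$ and $W=np+(k-1)q'$. Then $W=an(n-1)-k(k-1)N$ is even. We want a multigraph $F$ with $q'$ vertices of degree $p+k-1$ and $n-q'$ vertices of degree $p$. These degrees have sum $W$, and none exceeds $W/2$: if $p>0$ this is because $n$ is large, and if $p=0$ it is because $q'\ne1$. So we may list the vertices, repeating each consecutively as often as its degree, and join entry $i$ to entry $i+W/2$ for $1\le i\le W/2$.

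Let $G=rK_n+\lambda F$, where $\lambda F$ has $\lambda$ copies of each edge of $F$. By \eqref{eq:rem},
\begin{align*}
\deg_G(x)&=r(n-1)+\lambda\deg_F(x)\equiv(n-1)(n-2)\pmod{(k-1)(k-2)},\\
2|E(G)|&=rn(n-1)+\lambda W\equiv n(n-1)(n-2)\pmod{k(k-1)(k-2)}.
\end{align*}
Hence $G$ has even degrees and $3$ divides $|E(G)|$. The triangles given by Lemma~\ref{lem:distinct} form a $3$-graph that satisfies (L1), has codegrees less than $2k^2$, and has $w(x)=\deg_F(x)$ for all $x$. Lemma~\ref{lem:leave} gives $D(n,k,3)\ge N$.
\end{proof}

\begin{rem}\label{rem:false}
The exception does occur. If $k=5$ and $n\equiv9\pmod{60}$, then $r=1$, $p=0$ and $b=\frac{n-3}3\cdot\frac{n-1}4\equiv4\pmod5$, so $q=1$. The obstruction is the one known from Hanani's bound for packings of pairs with higher index \cite{hanani}. When $p=0<q$, the proof in \cite{jpf} applies its Lemma~12 to a degree sequence with a single nonzero term, and no graph has such a sequence.
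\end{rem}

\section{The case $r=p=0$}\label{sec:2}

If $q=0$ as well, the empty leave gives $D(n,k,3)=J$ for large $n$. Otherwise at least three blocks are lost.

\begin{thm}\label{thm:upper2}
If $n>k$, $r=p=0$ and $q>0$, then $D(n,k,3)\le J-3$.
\end{thm}

\begin{proof}
Suppose that a largest packing has $N\ge J-2$ blocks, and let $L$ be its leave. We shall find another block inside $L$. By Lemma~\ref{lem:leave}, the numbers $t(x)=w(x)/(k-1)$ are integers, and their sum $T=q+k(J-N)$ satisfies $0<T<3k$.

By \eqref{eq:basic}, $m(xy)\le t(y)$. Summing over $y\ne x$ gives $(k-1)t(x)\le T-t(x)$, so $t(x)\le2$ for all $x$. It follows that, for distinct $x,y,z$,
\begin{equation}\label{eq:three}
m(xy)+m(yz)\le t(y)+[xyz].
\end{equation}
Indeed, if one term on the left equals $t(y)$, this follows from the first inequality in \eqref{eq:basic}. Otherwise the left side is at most $2t(y)-2\le t(y)$.

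Let $x\ne z$ and $t(x)=t(z)=2$. Summing \eqref{eq:three} over all $y\ne x,z$ gives
\[
4(k-1)-2m(xz)\le T-4+(k-2)m(xz),
\]
that is, $T\ge k(4-m(xz))$. Hence $m(xz)\ge2$. Three vertices with $t=2$ would therefore violate \eqref{eq:three}, so there are at most two. Thus any three vertices of positive weight include one with $t=1$.

If $t(y)=1$, then by \eqref{eq:three} any two neighbours of $y$ form a triple of $L$ with $y$. Since $L$ is nonempty, such a vertex $y$ exists. As $m(xy)\le1$ for all $x$, it has exactly $k-1$ neighbours, and together with them it forms a $k$-set $B$ of pairwise adjacent vertices. Every triple in $B$ consists of a vertex with $t=1$ and two of its neighbours, so it belongs to $L$. Thus $B$ can be added to the packing, a contradiction.
\end{proof}

\begin{thm}\label{thm:lower2}
If $r=p=0$ and $n$ is large in terms of $k$, then $D(n,k,3)\ge J-6k$.
\end{thm}

\begin{proof}
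If $k$ is even, then so is $n=a\lambda+2$. If $3\mid k$, then $3\mid nb$, because $nb(k-1)(k-2)=n(n-1)(n-2)$. So $\gcd(6,k)$ divides $nb$, and there is $i$ with $0\le i<k$ and $6(k-1)i\equiv nb\pmod k$.

Take $i$ disjoint copies of $T_{k-1}$ and add isolated vertices to reach $n$ vertices. All weights are $0$ or $2(k-1)$, and $W=6(k-1)^2i$. Since $an(n-1)=(k-1)nb$, Lemma~\ref{lem:leave} applies with $N=(nb-6(k-1)i)/k\ge J-6k$.
\end{proof}

\begin{rem}\label{rem:eq1}
Let $c\ge1$ and $k=c(c+1)(2c+1)+1$, so that $k\equiv1\pmod 3$. Let $n=(k-1)(k-2)s+2$, where $s\equiv c\pmod k$ is large. Then $r=p=0$ and $b=s(n-1)$, so
\[
nb\equiv2c(c+1)(2c+1)\equiv-2\pmod k
\]
and $q=k-2$. Following \cite[Remark~15]{jpf}, take one tile of order $2k-1$ and weight $2k-2$ (Lemma~\ref{lem:tiles}(b)) and add isolated vertices. The total weight is $(k-1)(q+3k)$, so Lemma~\ref{lem:leave} and Theorem~\ref{thm:upper2} give $D(n,k,3)=J-3$.
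\end{rem}

\section{The case $r=0$ and $p>0$}\label{sec:3}

Since $n-2=a\lambda$ and $\lambda\equiv-1\pmod{k-1}$, in this section we have
\begin{equation}\label{eq:p}
p\equiv a(1-a)\equiv-(n-1)(n-2)\pmod{k-1}.
\end{equation}
Also, (L3) can be rewritten as
\begin{equation}\label{eq:N}
N=\frac{n(b-1)}k-\frac{W-n(p+k-1)}{k(k-1)} .
\end{equation}
Every vertex of a leave has positive weight by (L2). Its weight is then at least $k-1$ by \eqref{eq:basic}, and so at least $p+k-1$ by (L2) again. Hence \eqref{eq:N} gives the upper bound.

\begin{cor}\label{cor:upper3}
If $n>k$, $r=0$ and $p>0$, then $D(n,k,3)\le J'$.
\end{cor}

The next statement is \cite[Theorem~17]{jpf}. The local argument in its proof is taken from there, and the final count is shortened.

\begin{thm}\label{thm:p2}
If $n>k$, $r=0$, $p=2$ and $6\mid k$, then $D(n,k,3)\le J'-\lfloor n/(3k^3)\rfloor$.
\end{thm}

By \eqref{eq:p}, the congruence conditions hold whenever $c\equiv5\pmod{12}$, $k=\binom c2+2$ and $n=a\lambda+2$ with $a\equiv c\pmod{k-1}$. So the theorem applies to infinitely many $k$, each with infinitely many $n$.

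\begin{proof}
Since $a(1-a)$ is never $2$ modulo $5$, we have $k\ge12$. Consider the leave of any packing. Call a vertex \emph{light} if its weight is $k+1$, and \emph{heavy} otherwise. Heavy vertices have weight at least $2k$. Let $\Gamma(x)$ consist of $x$ and its neighbours. If $x$ is light, then \eqref{eq:basic} gives $m(xy)\le1$ for all $y$, so $|\Gamma(x)|=k+2$. Adjacent vertices $x,y$ satisfy $|\Gamma(x)\cap\Gamma(y)|\ge\lambda+2=k$. Therefore
\begin{equation}\label{eq:two}
|\Gamma(x)\setminus\Gamma(y)|\le2\quad\text{if $x$ is light and $y$ is adjacent to $x$.}
\end{equation}

We claim that every vertex $x$ is within distance $2$ of a heavy vertex. Suppose not. Applying \eqref{eq:two} along a path shows that $|\Gamma(x)\cap\Gamma(z)|\ge k+2-2i$ when $z$ is at distance $i\le3$ from $x$. So no vertex is at distance $3$, and each vertex at distance $2$ is adjacent to at least $k-2$ neighbours of $x$. By \eqref{eq:two}, each neighbour of $x$ has at most two neighbours outside $\Gamma(x)$. Hence at most $2(k+1)/(k-2)<3$ vertices are at distance $2$, and the component of $x$ has $v\in\{k+2,k+3,k+4\}$ vertices, all light. It contains $v(k+1)/2$ adjacent pairs and $v(k+1)(k-2)/6$ triples of the leave. This forces $6\mid v$, contrary to $6\mid k$, and proves the claim.

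Assign each vertex to a nearest heavy vertex. A heavy vertex $u$ has at most $w(u)$ light neighbours, each with $k$ further neighbours, so it receives at most $1+(k+1)w(u)\le(k+2)w(u)$ vertices. Consequently
\[
W-n(k+1)=\sum_{u\text{ heavy}}\bigl(w(u)-k-1\bigr)
\ge\frac{k-1}{2k}\sum_{u\text{ heavy}}w(u)
\ge\frac{(k-1)n}{2k(k+2)}\ge\frac{(k-1)n}{3k^2},
\]
and \eqref{eq:N} completes the proof.
\end{proof}

We turn to the lower bounds.

\begin{thm}\label{thm:lower3}
Let $r=0$ and $p>0$, and let $n$ be large in terms of $k$. Then $D(n,k,3)\ge J'-O(k^3)$ if $(k,p)$ is not exceptional, and $D(n,k,3)\ge J'-n/k-O(k^3)$ if it is.
\end{thm}

Both bounds follow from the next lemma, which shows that one tile suffices whether or not its order divides $n$.

\begin{lem}\label{lem:tiling}
Let $r=0$ and let $n$ be large in terms of $k$. Suppose that there is a tile $A$ of order $v\le5k$ and weight $d=p+\ell(k-1)$, where $\ell$ is an integer. Then $D(n,k,3)\ge n(b-\ell)/k-O(k^3)$.
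\end{lem}

\begin{proof}
Put $s=6(k-1)$, and choose integers $j$ and $h$ with
\[
j\equiv a\pmod s,\quad 1\le j\le s,\qquad
h\equiv n\pmod{sv},\quad j\lambda+2\le h<j\lambda+2+sv .
\]
Then $h=O(k^2)$. Modulo $6$ we have $h\equiv n$ and $j\lambda\equiv n-2$. Since $2\mid(n-1)(n-2)$ and $3\mid n(n-1)(n-2)$, Theorem~\ref{thm:designs}(a) gives a $3$-graph on $h$ vertices with all codegrees $j\lambda$. Its vertices have weight $j(h-1)\equiv a(n-1)\equiv p\pmod{k-1}$. Cover the other $n-h$ vertices by disjoint copies of $A$. The resulting $3$-graph satisfies (L1) and (L2), and has total weight
\[
W_0=jh(h-1)+d(n-h)\equiv an(n-1)\pmod s .
\]

It remains to arrange (L3). Choose $i$ with $0\le i<k$ and $W_0\equiv an(n-1)+si\pmod{sk}$. Add $i$ disjoint copies of $T_{k-1}$, placed on vertices that all lie in different copies of $A$. The added triples are new, and each weight increases by $0$ or $2(k-1)$, so (L1) and (L2) still hold. All codegrees are at most $6k^2$. Each copy of $T_{k-1}$ has total weight $s(k-1)$, so now
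\[
W=W_0+s(k-1)i\equiv an(n-1)\pmod{sk}.
\]
As $k(k-1)$ divides $sk$, condition (L3) holds for an integer $N$. Finally, $W\le dn+O(k^5)$, so Lemma~\ref{lem:leave} gives
\[
D(n,k,3)\ge\frac{an(n-1)-dn-O(k^5)}{k(k-1)}=\frac{n(b-\ell)}k-O(k^3).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower3}]
Let $d=p+k-1$, so that $k\le d\le2k-3$. The number $\lambda d$ is even, being congruent to $(n-1)(n-2)$ modulo $(k-1)(k-2)$. Thus Lemma~\ref{lem:tiles}(b) supplies a tile of weight $d$ unless $3\nmid\lambda$ and $d\equiv1\pmod6$. In that event $\lambda$ is even, so $k\equiv4$ or $0$ and $p\equiv2-k$ modulo $6$; that is, $(k,p)$ is exceptional. So for non-exceptional $(k,p)$, Lemma~\ref{lem:tiling} applies with $\ell=1$.

For exceptional $(k,p)$, the number $p$ is even, and Lemma~\ref{lem:tiling} applies to $T_{p/2+k-1}$ with $\ell=2$.
\end{proof}

\begin{rem}\label{rem:eq2}
Suppose that there is a tile of weight $p+k-1$ and order $v$, and that $kv\mid n$. Then $n/v$ disjoint copies of it satisfy (L1)--(L3) with $N=n(b-1)/k$, so $D(n,k,3)=J'$ for large $n$. This happens in both parts of (iii).

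For \eqref{eq:b2}, let $3\mid k$ and $n=k(k-1)(2k-3)s$ with $s\equiv1\pmod\lambda$. Then $n\equiv2\pmod\lambda$, and $p=k-3$ by \eqref{eq:p}. Since $k$ and $p$ have opposite parity, $(k,p)$ is not exceptional. Lemma~\ref{lem:tiles}(b) gives a tile of weight $2k-4$ and order $2k-3$.

For \eqref{eq:b3}, let $c$ be a positive multiple of $40$ and let $k=4+27c(3c-1)/2$. Then $k\equiv4\pmod{60}$ and $2(k-1)=(9c-1)(9c-2)+4$. As $\lambda/2$ is coprime to both $10$ and $k-1$, there are infinitely many positive $s$ with $10s\equiv1\pmod{\lambda/2}$ and $s\equiv c\pmod{k-1}$. Put $n=k(k+8)s$. Then $n\equiv20s\equiv2\pmod\lambda$ and $n\equiv9c\pmod{k-1}$, so $p=4$ by \eqref{eq:p}. Thus $(k,p)$ is exceptional, and Lemma~\ref{lem:tiles}(c) gives the required tile.
\end{rem}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding Remarks}\label{sec:conc}

Javadi, Poorhadi and Fallah \cite[Conjecture~20]{jpf} conjecture that, in case (iii) with $p\ne2$ and $n$ large, $J'-D(n,k,3)$ is bounded by a polynomial in $k$. They announce a proof for $k\equiv p\equiv4\pmod6$ with $p=O(\sqrt k)$. Lemmas~\ref{lem:tiles}(c) and~\ref{lem:tiling} give the bound $O(k^3)$ for $p=4$. We do not settle the exceptional pairs with $p>4$. For each of them, one tile of weight $p+k-1$ and order at most $5k$ would give the same bound. For $p=2$ and $6\mid k$, the difference lies between $\lfloor n/(3k^3)\rfloor$ and $n/k+O(k^3)$, and we do not know the correct coefficient of $n$.

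\end{document}
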